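\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\II}{\mathrm{II}}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sM}{\mathsf M}
\newcommand{\sF}{\mathsf F}
\newcommand{\uM}{\underline{\mathsf M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proofstep}[2]{\par\smallskip\noindent Step~#1. \emph{#2}\ }
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
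\DeclareMathOperator{\osc}{osc}
\title[Rigidity and nonrigidity of free boundary minimal $T$-surfaces]
{Rigidity and nonrigidity of free boundary minimal $T$-surfaces in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Matinpour proved that a regular conformal free boundary minimal immersion of the flat tetrahedral cone into $\B^n$ is flat, and left open the classification of regular free boundary minimal $T$-surfaces. We extend the conformal theorem to continuous weak solutions, to the cone over any finite metric graph, and to balls in space forms. We then remove the conformal hypothesis. A free boundary minimal $T$-surface whose faces are $C^\infty$ at the vertex is the flat $T$-cone, in every codimension and for every topology of the faces. In the $C^{2,\alpha}$ class the corresponding statement is false: we construct a nonflat free boundary minimal $T$-surface in $\B^4$ with six immersed $C^3$ faces of genus one.
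\end{abstract}
\maketitle

\section{Introduction}
A minimal disk that meets the boundary of a ball orthogonally is totally geodesic. This is due to Nitsche~\cite{Nitsche} in $\B^3$, and to Fraser and Schoen~\cite{FS15} in space forms of any dimension. Matinpour~\cite{MY,MT} obtained counterparts for the two singular soap film cones. The tetrahedral cone $TC$ is the union of six unit sectors of angle
\[
 \vartheta=\arccos(-1/3),
\]
joined in threes along four radii. Theorem~1.1 of \cite{MT} concerns a conformal minimal map $TC\to\overline{\B^n}$ that is $C^{2,\alpha}$ and of rank two on each closed sector, is balanced along the junctions, and has free boundary. It states that the image is a rotated copy of $TC$.

The strongest hypothesis there is that the conformal parametrizations of the faces agree along the junctions. In \cite{MT} it is also replaced by geometric conditions on two opposite disk faces, by minimality of the Morse index, and by $C^2$ closeness to $TC$. Whether every regular free boundary minimal $T$-surface is flat is left open. Nonflat soap films with a tetrahedral point are known for fixed boundaries~\cite{Huff}.

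\subsection{Conformal rigidity}
Our first theorem removes the regularity and rank hypotheses, as well as the tetrahedral shape of the domain. Weak free boundary minimal maps are described in Definition~\ref{def:weak}. They are only assumed continuous and of finite energy, and they may have branch points.

\begin{theorem}\label{thm:cone}
Let $C_G$ be the flat unit cone over a finite connected metric graph $G$, and let $B$ be a geodesic ball in $\R^n$, $\Sph^n$, or $\mathbb H^n$. Let $u:C_G\to\overline B$ be a nonconstant weak free boundary minimal map. Then each face is mapped into a totally geodesic disk through the center of $B$. The outer arcs are immersed geodesics of $\partial B$ whose outgoing unit tangents sum to zero at each vertex of $G$. If $G$ is trivalent, the image of $u$, counted with multiplicity, is the cone over this geodesic network.
\end{theorem}

For the tetrahedral cone this determines the map, and not only its image.

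\begin{corollary}\label{cor:TC}
Let $u:TC\to\overline{\B^n}$ be a nonconstant weak free boundary minimal map. Its six outer arcs have a common length $\ell$ with $\cos\ell\in\{-1/3,1\}$, and its area is $3\ell$. If the area is less than $3(2\pi-\vartheta)$, or if $u$ satisfies the hypotheses of \cite[Theorem~1.1]{MT}, then $u$ is the restriction of an element of $\mathrm O(n)$.
\end{corollary}

We use the quartic differential of \cite{FS15} and its cancellation along a junction, found in \cite{MY,MT}. Those papers add the differentials on one reference domain, which requires congruent faces. We use a conserved period instead.

\subsection{Rigidity without conformal matching}
For smooth faces no further hypothesis is needed.

\begin{theorem}\label{thm:smooth}
Let $n\geq3$, and let $\Sigma$ be a regular minimal $T$-surface whose faces are $C^\infty$ at the central vertex. Then all six faces are planar. If $\Sigma$ has free boundary in $\B^n$, then $\Sigma=A(TC)$ for some $A\in\mathrm O(n)$, with each face covered once.
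\end{theorem}

Neither conformal matching nor disk topology is assumed. The reason for the theorem is that $\vartheta/\pi$ is irrational, so the list of homogeneities in \cite[Lemma~10.1]{MT} contains no integer greater than one. We combine this with unique continuation at the vertex.

\subsection{A nonflat \texorpdfstring{$T$}{T}-surface}
The smoothness hypothesis cannot be lowered to $C^3$. In particular, the unconditional rigidity statement fails in the class of \cite{MT}, for every $\alpha\in(0,1)$ and every $n\geq4$.

\begin{theorem}\label{thm:example}
There is a regular free boundary minimal $T$-surface in $\overline{\B^4}$ with no planar face. It is invariant under the full symmetry group of the tetrahedron. Each face is orientable of genus one, and is a $C^3$ immersion of rank two through all edges and vertices.
\end{theorem}

The six faces are copies of one Riemann surface, glued with matching junction parameters, and each junction conormal is constant. Thus the disk topology is needed both in Theorem~1.1 and in Theorem~1.3(i) of \cite{MT}.

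We construct half of a face, in a wedge of angle $\vartheta/2$, by maximizing the smaller of two Steklov-type eigenvalues. This way of producing minimal surfaces is due to Nadirashvili~\cite{Nad} and Fraser and Schoen~\cite{FS16}. Karpukhin, Kusner, McGrath, and Stern~\cite{KKMS} developed it for finite reflection groups. From them we also take the idea that attaching a strip improves the eigenvalue when the extremal map separates the points of attachment. The reflections in our walls generate an infinite group, so we prove the required existence results directly.

\subsection{Scope}
We do not decide whether a $T$-surface with disk faces, of class $C^{2,\alpha}$ and without conformal matching, must be flat. We also do not produce a nonflat example in $\B^3$. As in \cite{MT}, faces are immersed, and we do not prove that our example is embedded.

\subsection{Organization}
Section~\ref{sec:prelim} fixes the setting. Theorems~\ref{thm:cone} and~\ref{thm:smooth} are proved in Sections~\ref{sec:cone} and~\ref{sec:smooth}. Section~\ref{sec:wedge} studies the extremal problem, and Section~\ref{sec:example} proves Theorem~\ref{thm:example}.

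\section{Preliminaries}\label{sec:prelim}
The letters $c,C$ denote positive constants that may change from line to line.

\subsection{The flat model}
Let $v_1,\dots,v_4$ be unit vectors in $\R^3\subset\R^n$ with $\ip{v_i}{v_j}=-1/3$ for $i\neq j$. Put
\[
 e_{ij}=\frac{v_j-\cos\vartheta\,v_i}{\sin\vartheta},\qquad
 n_{ij}=v_i\times e_{ij}=-n_{ji},\qquad
 p_{ij}(x+iy)=xv_i+ye_{ij}.
\]
Then $\sum_{j\ne i}e_{ij}=\sum_{j\ne i}n_{ij}=0$. The faces of $TC$ are the images of $\{|z|\leq1,\ 0\leq\arg z\leq\vartheta\}$ under the maps $p_{ij}$. We write $P_{ij}$ for their planes.

\subsection{Regular \texorpdfstring{$T$}{T}-surfaces}
We use the class of \cite[Definition~2.1]{MT}.

\begin{definition}\label{def:T}
Let $S_{ij}=S_{ji}$ be six compact connected surfaces with corners, of any genus, each bounded by one circle made of two junction arcs and an outer arc. A \emph{regular $T$-surface} consists of $C^{2,\alpha}$ maps $X_{ij}:S_{ij}\to\overline{\B^n}$, of rank two everywhere, with the following properties. The junction arcs of $S_{ij}$ trace two of four curves, namely $c_i$ and $c_j$. These curves start at a common central vertex, where the tangent sectors form a rotated copy of the cone over $TC$. Exactly the closed outer arcs are mapped to $\Sph^{n-1}$.

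The surface is \emph{minimal} if its faces are minimal and the three outward unit conormals $\tau$ sum to zero along each junction. It has \emph{free boundary} if the outward unit conormal on each outer arc is the position vector.
\end{definition}

A face is \emph{$C^\infty$ at the central vertex} if $X_{ij}$ is a $C^\infty$ immersion in some corner chart there. We need one lemma from \cite{MT}.

\begin{lemma}[{\cite[Lemma~4.3]{MT}}]\label{lem:planar}
A regular free boundary minimal $T$-surface with six planar faces equals $A(TC)$ for some $A\in\mathrm O(n)$, with each face covered once.
\end{lemma}

\subsection{Weak solutions on cones}
Let $G$ have edge lengths $\ell_e$. The cone $C_G$ is the union of the flat sectors $\{0\leq r\leq1,\ 0\leq\theta\leq\ell_e\}$, glued along radii according to $G$. Away from the apex we use the conformal coordinate $z=t+i\theta$, where $t=\log r$.

\begin{definition}\label{def:weak}
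A \emph{weak free boundary minimal map} is a continuous map $u:C_G\to\overline B$ of finite energy that takes the outer arcs to $\partial B$, is weakly conformal on each face, and satisfies
\[
 \sum_e\int\ip{du}{\nabla V}=0
\]
for every continuous $H^1$ vector field $V$ along $u$ that vanishes near the apex and is tangent to $\partial B$ on the outer arcs.
\end{definition}

By Green's formula, the maps in \cite[Theorem~1.1]{MT} are of this kind. We use the following classical fact; see \cite{Tomi}. A continuous $H^1$ weak solution $Z$ of $|\Delta Z|\leq C|\nabla Z|^2$ on the unit disk $\D$ lies in $W^{2,p}_{\mathrm{loc}}$ for all $p<\infty$. If its oscillation is small, the interior $H^2$ estimate and interpolation give
\begin{equation}\label{eq:small-osc}
 \|\nabla Z\|_{H^1(\D_{1/2})}\leq C\osc_{\D}Z.
\end{equation}

\section{Conformal rigidity of free boundary cones}\label{sec:cone}
\begin{lemma}\label{lem:regularity}
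A weak free boundary minimal map is $C^2$ on each closed face away from the apex. Its outward normal derivatives sum to zero along each junction, and $u_t$ is normal to $\partial B$ at $t=0$. Moreover,
\begin{equation}\label{eq:decay}
 \sum_e\int_{s-1}^s\int_0^{\ell_e}|\nabla du|^2\,d\theta\,dt\longrightarrow0
 \qquad(s\to-\infty).
\end{equation}
\end{lemma}
\begin{proof}
We treat the outer endpoint of a junction. The other points require fewer reflections and do not require conformality.

Near $\partial B$ use coordinates $(\rho,y)$, where $y$ is angular and $\rho$ is a radial defining function with $\nabla^2\rho=\psi g$ for some function $\psi$. Up to an additive constant, $\rho$ is the square, the cosine, or the hyperbolic cosine of the distance from the center. Test the equation with multiples of the coordinate gradients. Each coordinate of $u$ then solves a Poisson equation whose right side is quadratic in $\nabla u$. The test functions are continuous across the junction, and those for $\rho$ vanish on the outer arcs.

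As in \cite{KNS}, fold the incident faces onto one quarter disk and take their sum and their differences. On the junction side, the sum satisfies the weak Neumann condition and the differences vanish. On the outer side, the $y$-components satisfy the weak Neumann condition and the $\rho$-components vanish. Even and odd reflections produce a continuous solution of $|\Delta Z|\leq C|\nabla Z|^2$ on a disk. Hence $u$ is facewise $C^{1,\gamma}$, and the right sides are H\"older continuous on the quarter disk.

A component with a Neumann side is $C^{2,\gamma}$, by even reflection in that side and Schauder theory on a half-disk. Only the differences of the $\rho$-components remain. By conformality,
\[
 \Delta(\rho\circ u)=2\psi(u)|u_t|^2,
\]
and this has the same value on all faces along the junction. Odd reflection of a difference therefore keeps its right side H\"older continuous, and Schauder theory applies again. The natural boundary conditions now hold pointwise.

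Finally, the oscillation of $u$ on $\{t\leq s\}$ tends to zero as $s\to-\infty$. Applying \eqref{eq:small-osc} in disks of a fixed radius, after folding at the junctions, proves \eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
\proofstep{1}{A period of the quartic differential vanishes.}
Extend the metric complex bilinearly and put $\varphi=4\ip{\nabla_zu_z}{\nabla_zu_z}$. Conformality gives $\ip{u_z}{u_z}=\ip{u_z}{\nabla_zu_z}=0$. In constant curvature, $\nabla_{\bar z}\nabla_zu_z=R(u_{\bar z},u_z)u_z$ is a multiple of $u_z$. Thus $\varphi$ is holomorphic on each face. By harmonicity,
\[
 \varphi=|\nabla_tu_t|^2-|\nabla_tu_\theta|^2
          -2i\ip{\nabla_tu_t}{\nabla_tu_\theta}.
\]
Define
\[
 P(t)=\sum_e\int_0^{\ell_e}\Rea\varphi(t+i\theta)\,d\theta .
\]
Apply Cauchy's theorem on the rectangles $[t_1,t_2]\times[0,\ell_e]$ and add the imaginary parts. Along a junction, $\nabla_tu_t$ is common to the incident faces, and the outward normal derivatives of $u$ sum to zero. The junction terms cancel, so $P$ is constant. By \eqref{eq:decay}, $P\equiv0$.

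\proofstep{2}{The outer arcs are geodesics.}
Let $\nu$ be the outward unit normal of $\partial B$ and $\kappa$ its principal curvature. At $t=0$ we have $u_t=\lambda\nu$ with $\lambda=|u_\theta|$. Hence
\[
 |\nabla_tu_\theta|^2=(\lambda')^2+\kappa^2\lambda^4,\qquad
 |\nabla_tu_t|^2=|\nabla_\theta u_\theta|^2
   =|\nabla^{\partial B}_\theta u_\theta|^2+\kappa^2\lambda^4 .
\]
It follows that $\Rea\varphi=|\nabla_\theta^{\partial B}u_\theta|^2-(\lambda')^2\geq0$. Where $\lambda>0$ this equals $\lambda^4k_g^2$, with $k_g$ the geodesic curvature in $\partial B$. Since $P(0)=0$, we have $k_g=0$ wherever $\lambda>0$.

If $\lambda$ vanished on a whole edge, unique continuation would make that face constant. By conformality, $du$ would then vanish along its junctions on the adjacent faces, and by connectedness $u$ would be constant. So each edge has a subarc immersed into a geodesic of $\partial B$. That geodesic bounds a totally geodesic disk through the center.

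Realize the space form as $\R^n$ or as the standard quadric. If $L$ is a linear function vanishing on this disk, then $|\Delta(L\circ u)|\leq|du|^2|L\circ u|$, and $L\circ u$ has zero Cauchy data on the subarc. Hence the whole face lies in the disk.

Identify $B$ with $\B^n$ by a radial conformal map. With a suitable orientation of its plane, each face map becomes a nonconstant holomorphic function $w_e$ with $|w_e|\leq1$. The Hopf lemma gives $\lambda>0$ on the open edges. At a vertex of $G$ it gives the same conclusion when applied to the even reflection of the folded sum $\sum_e|w_e|^2$. Dividing the junction condition by $\lambda$ shows that the unit tangents balance.

\proofstep{3}{Identify the image.}
If $G$ is trivalent, the three edges at a vertex meet at $120^\circ$, so the three face planes meet in a line. Each junction is therefore mapped into a diameter. The apex goes to the center unless all these diameters coincide. In either case, consider a point of a face disk that lies on neither of its junction diameters. The boundary of the face winds around this point as many times as the outer arc crosses the ray through it. By the argument principle, the face has the same multiplicity there as the cone over its outer arc.
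\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:TC}]
Put $q_i=u(v_i)$. Write $u\circ p_{ij}$ as a holomorphic function $w_{ij}$ on the reference sector, with $q_i$ corresponding to $1$. For $0\leq r\leq1$ we have $w_{ij}(r)=\ip{u(rv_i)}{q_i}$, so $w_{ij}$ does not depend on $j$. The length of the outer arc is symmetric in $i,j$, so it has a common value $\ell$. The area is $3\ell$.

Balance gives $\sum_{j\ne i}q_j=3\cos\ell\,q_i$. Thus $(1+3\cos\ell)q_i$ is independent of $i$. Either $\cos\ell=-1/3$, or all $q_i$ coincide and $\cos\ell=1$.

The area bound forces $\ell=\vartheta$. So do the hypotheses of \cite{MT}, by Gauss--Bonnet on a flat immersed face with two straight sides and angles $\vartheta,\pi/2,\pi/2$. When $\ell=\vartheta$, the $q_i$ form a regular tetrahedron. By Step~3 above, $w_{ij}$ is a conformal automorphism of the sector that fixes its three corners. It is therefore the identity.
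\end{proof}

\section{Rigidity at a smooth tetrahedral vertex}\label{sec:smooth}
Let $\Sigma$ be as in Theorem~\ref{thm:smooth}. The argument is local. After a rigid motion, the vertex is the origin and the junction tangents there are the $v_i$. Near the origin, $S_{ij}$ lies in the graph of a smooth map $f_{ij}:P_{ij}\to P_{ij}^\perp$. The junctions have the form
\[
 c_i(s)=sv_i+g_i(s),\qquad g_i\perp v_i.
\]
Both $f_{ij}$ and $g_i$ vanish at the origin together with their first derivatives.

\subsection{The Taylor series}
\begin{lemma}\label{lem:taylor}
All $f_{ij}$ and $g_i$ vanish to infinite order at the origin.
\end{lemma}
\begin{proof}
\proofstep{1}{The leading terms satisfy linear junction conditions.}
Suppose that all $f_{ij}$ are $O(|x|^k)$ for an integer $k\geq2$, and let $F_{ij}$ be their Taylor terms of degree $k$. The minimal surface system makes $F_{ij}$ harmonic. The $P_{ij}^\perp$-component of $g_i(s)$ is $s^kF_{ij}(v_i)+O(s^{k+1})$. Since $\bigcap_{j\ne i}P_{ij}=\R v_i$, it follows that
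\[
 g_i(s)=s^kW_i+O(s^{k+1}),
\]
where the $P_{ij}^\perp$-component of $W_i$ is $F_{ij}(v_i)$. The inward conormal of $S_{ij}$ along $c_i$ is
\[
 e_{ij}+s^{k-1}\bigl(DF_{ij}(v_i)e_{ij}-k\ip{W_i}{e_{ij}}v_i\bigr)+O(s^k).
\]
Put $\Phi_{ij}(\theta)=F_{ij}(p_{ij}(e^{i\theta}))$. Harmonicity and conormal balance give
\begin{equation}\label{eq:link}
 \Phi_{ij}''=-k^2\Phi_{ij},\qquad
 \Phi_{ji}(\theta)=\Phi_{ij}(\vartheta-\theta),\qquad
 \sum_{j\ne i}\Phi_{ij}'(0)=0 .
\end{equation}

\proofstep{2}{There is no solution of integer degree.}
We repeat the relevant part of \cite[Lemma~10.1]{MT}. Since $2\cos\vartheta=-2/3$ is not an algebraic integer, $\vartheta/\pi$ is irrational. Hence $\cos k\vartheta\notin\{1,-1,-1/3\}$. Suppose scalar functions $y_{ij}$ satisfy \eqref{eq:link}, with $y_{ij}(0)=b_i$ independent of $j$. Then
\[
 y_{ij}'(0)=k\,\frac{b_j-b_i\cos k\vartheta}{\sin k\vartheta},
 \qquad\text{so}\qquad
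 \sum_{j\ne i}b_j=3\cos(k\vartheta)\,b_i .
\]
The matrix on the left has eigenvalues $3$ and $-1$. Thus all $b_i$, and hence all $y_{ij}$, vanish.

This applies directly to the components of $\Phi_{ij}$ orthogonal to $\R^3$. For $\phi_{ij}=\ip{\Phi_{ij}}{n_{ij}}$ we have $\sum_j\phi_{ij}(0)=\ip{W_i}{\sum_jn_{ij}}=0$. Also $\sum_j\phi'_{ij}(0)n_{ij}=0$, so $\phi_{ij}'(0)$ is independent of $j$. Therefore $y_{ij}=\phi_{ij}'$ satisfies the scalar conditions and vanishes. Hence $F_{ij}=0$ and $W_i=0$. Induction on $k$ proves the lemma.
\end{proof}

\subsection{Unique continuation at the vertex}
Write $O(r^\infty)$ for a smooth function that vanishes to infinite order at $r=0$. By Lemma~\ref{lem:taylor}, each face near the vertex has a parametrization $p_{ij}(re^{i\theta})+O(r^\infty)$ with edge traces $c_i(r)$ and $c_j(r)$. In these coordinates we can choose an $O(r^\infty)$ function that vanishes on both edges and has any prescribed $O(r^\infty)$ conormal derivatives. In particular, there is a function $d=r+O(r^\infty)$ with $d=r$ and $\partial_\tau d=0$ on the junctions. The field
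\[
 Z=\frac{d\,\nabla d}{|\nabla d|^2}
\]
is tangent to each junction, has the same value on the three faces there, and satisfies $\nabla Z=\mathrm{Id}+O(r)$. We now adapt the frequency function argument of Almgren and of Garofalo and Lin~\cite{GL}.

\begin{lemma}\label{lem:ucp}
Let $f=O(r^\infty)$ be a facewise smooth function with $|\Delta f|\leq C(|f|+|\nabla f|)$. Suppose that along each junction, with unit tangent $T$, the sums over the three faces satisfy
\begin{equation}\label{eq:junction-forms}
 \sum f\,\partial_\tau f=0,\qquad \sum(Tf)\,\partial_\tau f=0 .
\end{equation}
Then $f$ vanishes near the vertex.
\end{lemma}
\begin{proof}
With $\nu=\nabla d/|\nabla d|$ and integrals summed over the faces, put
\[
 H=\int_{d=r}|\nabla d|f^2,\quad
 D=\int_{d=r}f\partial_\nu f,\quad
 Q=\int_{d=r}\frac{(\partial_\nu f)^2}{|\nabla d|},\quad
 E=\int_{d<r}|\nabla f|^2 .
\]
Then $D^2\leq HQ$. Apply the divergence theorem to
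\[
 f^2\nabla d,\qquad f^2Z,\qquad f\nabla f,\qquad
 |\nabla f|^2Z-2(Zf)\nabla f .
\]
No junction term occurs, by the choice of $d$ and \eqref{eq:junction-forms}. For small $r$ we obtain, in turn,
\begin{gather*}
 H'=2D+\bigl(r^{-1}+O(1)\bigr)H,\qquad
 \int_{d<r}f^2\leq C(rH+r^2E),\\
 |D-E|\leq C(rE+H),\qquad E'=2Q+O(E+H).
\end{gather*}
Since $D'=E'+\int_{d=r}f\Delta f/|\nabla d|$, these give
\[
 D'\geq2Q-C\sqrt{HQ}-C(|D|+H).
\]
Suppose $H(r_0)>0$ for a small $r_0$. On the maximal interval $(r_1,r_0]$ where $H>0$, put $m=D/H\leq\sqrt{Q/H}$. The function $2x^2-Cx$ is increasing for large $x$. So wherever $m$ exceeds a fixed constant,
\[
 m'\geq2m^2-Cm-m(2m+r^{-1}+C),\qquad\text{that is,}\qquad(\log(rm))'\geq-C .
\]
Thus $rm$ is bounded above on $(r_1,r_0]$. It follows that $(\log H)'\leq C/r$ and $H\geq cr^C$ there. Hence $r_1=0$, and this contradicts $f=O(r^\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
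Let $X$ be the position vector. For $a\perp\R^3$, the function $\ip Xa$ is harmonic and $O(r^\infty)$. Its junction traces agree and its conormal derivatives sum to zero. By Lemma~\ref{lem:ucp}, $\Sigma$ lies in $\R^3$ near the vertex.

Let $N$ be a unit normal on each face. The support function $\xi=\ip XN$ is $O(r^\infty)$ and satisfies $\Delta\xi+|\II|^2\xi=0$. Condition \eqref{eq:junction-forms} is unaffected by the signs of the normals, so along a given junction we may take $N=T\times\tau$. Then $\sum\xi=0$. With $K=D_TT$ and $\kappa=\ip K\tau$, minimality gives
\[
 \partial_\tau\xi-\kappa\xi=\det(T,X,K)-\ip XT\ip{D_T\tau}N .
\]
The right side is the same on the three faces, because their mutual angles are constant. Choose $\omega=1+O(r^\infty)$ with $\omega=1$ and $\partial_\tau\omega=\kappa$ on the junction edges. Lemma~\ref{lem:ucp} applies to $\xi/\omega$, so $\xi=0$ near the vertex.

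Differentiating gives $\II(X,\cdot)=0$, and minimality then gives $\II=0$ near the vertex. Each face is connected and analytic in its interior, so it is planar. Lemma~\ref{lem:planar} proves the last assertion.
\end{proof}

\section{An extremal eigenvalue problem in a wedge}\label{sec:wedge}
From now on $\beta=\vartheta/2\in(\pi/4,\pi/3)$.

\subsection{Labelled domains and two eigenvalues}
A \emph{labelled domain} $\Omega$ is a compact Riemann surface, a disk or an annulus, whose boundary is divided by finitely many corners into open pieces labelled $\sJ$ (junction), $\sM$ (mirror), and $\sF$ (free). Each letter also denotes the union of its pieces. We record a boundary circle by its cyclic word, up to reversal.

A domain has \emph{type A} if it is an annulus with inner circle $\sM$ and outer word $\sJ\sM\sF$. Such a domain will be half of a face. There are six \emph{degenerate types}. Type $D_0$ is the annulus with inner circle $\sM$ and outer word $\sJ\sF$. The others are disks with a distinguished mirror arc $\uM$:
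\[
 D_1:\ \sJ\sM\sF\uM\sF,\qquad D_2:\ \sJ\sF\uM\sF,\qquad
 D_3:\ \sJ\uM\sJ\sM\sF,\qquad D_4:\ \sJ\uM\sJ\sF,\qquad
 D_5:\ \uM\sJ\sM\sF .
\]
Unless stated otherwise, $\Omega$ has one of these seven types. At each endpoint of $\sF$ we use a conformal quadrant chart. Reflection in the adjacent $\sJ$- or $\sM$-arc turns the endpoint into an ordinary boundary point. Densities, smoothness, and the Hopf lemma at such a point refer to this reflected chart.

Write $E(f)=\int_\Omega|\nabla f|^2$. A function $w=w_1+iw_2$ is \emph{admissible} if $w\in\R$ on $\sM$ and $w\in e^{i\beta}\R$ on $\sJ$. The substitution
\[
 \tilde w=\tilde w_1+i\tilde w_2=e^{i\beta}\bar w
\]
exchanges these two conditions. For a finite nonzero measure $\mu$ on $\sF$ without atoms, define
\[
 a(\Omega,\mu)=\inf_{w\text{ admissible}}\frac{E(w)}{\int|w|^2d\mu},\qquad
 b(\Omega,\mu)=\inf_{h\text{ real}}\frac{E(h)}{\min_{t\in\R}\int(h-t)^2d\mu}.
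\]
As in \cite{Kokarev}, we take the infima over Lipschitz functions, so both are upper semicontinuous under weak convergence of $\mu$. We identify $\mu$ with its density when it has one.

If $\mu$ is bounded, both infima are positive and attained in $H^1$. The eigenfunctions are harmonic and continuous on $\Omega$, and satisfy
\begin{equation}\label{eq:bc}
\begin{gathered}
 \partial_\nu w=a\mu w,\quad\partial_\nu h=b\mu h\quad\text{on }\sF,
 \qquad\partial_\nu h=0\quad\text{on }\sJ\cup\sM,\\
 w_2=\partial_\nu w_1=0\quad\text{on }\sM,\qquad
 \tilde w_2=\partial_\nu\tilde w_1=0\quad\text{on }\sJ.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:eigen}
Let $\mu$ be bounded.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item The eigenvalue $a$ is simple. It has an eigenfunction, called a ground state, with $w\ne0$ and $0<\arg w<\beta$ in the interior.
\item Let $f\in H^1$ be real, vanish on $\sJ$ or on $\sM$, and vanish on a nonempty open set. If $E(f)\leq a\int f^2d\mu$, then $f=0$.
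\item Every $b$-eigenfunction has exactly two nodal domains, and $b$ has multiplicity at most three.
\end{enumerate}
\end{lemma}
\begin{proof}
If $w$ is a minimizer, so is $|w_1|+i|w_2|$, because $0<\beta<\pi/2$. Hence each component is identically zero or has no interior zero. If one vanishes identically, the other has zero Cauchy data on $\sJ$ and vanishes too. Thus $a$ is simple, with an eigenfunction in the open first quadrant. The same argument for $\tilde w$ gives $\arg w<\beta$.

In (ii), either $f$ or $e^{i\beta}f$ is admissible. If it is nonzero, it is a minimizer and hence harmonic, which is impossible.

The first part of (iii) is Courant's argument. Given three nodal domains, a combination of the restrictions to two of them has mean zero, is a minimizer, and vanishes on an open set. A four-dimensional eigenspace would contain a nonzero function vanishing with its gradient at an interior point. Since $\Omega$ is planar, the Jordan curve theorem would give three nodal domains.
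\end{proof}

We use the usual multiplier rule for extremal eigenvalues; compare \cite{Nad,FS16}.

\begin{lemma}\label{lem:multiplier}
Let $\mu$ be bounded and $\lambda=\min(a,b)$. Consider a convex set of directions $(\dot g,\dot\mu)$, where $\dot g$ is a smooth variation of the metric supported in the interior and $\dot\mu$ is bounded. Suppose that for each direction and all small $s>0$, we have $\mu+s\dot\mu\geq0$ and $\min(a,b)\leq\lambda$ at $(g+s\dot g,\mu+s\dot\mu)$. Then there is a nonzero map $X=(w,h):\Omega\to\C\times\R^3$ such that
\[
 \dot E(X)\leq\lambda\int|X|^2d\dot\mu
\]
for all these directions. Here $w$ is zero or a ground state with $a=\lambda$, and each component of $h$ is zero or an eigenfunction with $b=\lambda$.
\end{lemma}
\begin{proof}
The right derivative of $\min(a,b)$ is the minimum of $\dot E(f)-\lambda\int|f|^2d\dot\mu$ over the normalized eigenfunctions $f$ of either problem with eigenvalue $\lambda$. These linear functionals have a compact, finite-dimensional convex hull. By the minimax theorem, one element of the hull is nonpositive in all the given directions. Diagonalizing it on each eigenspace gives $X$.
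\end{proof}

\subsection{Maximizing the measure}
Let $\Lambda(\Omega)$ be the supremum of $\min(a,b)$ over probability measures without atoms. It is at most the energy of any admissible $w$ with $|w|=1$ on $\sF$, and hence is finite.

\begin{proposition}\label{prop:density}
The supremum $\Lambda(\Omega)$ is attained by a density that is positive and real analytic on $\overline\sF$.
\end{proposition}
\begin{proof}
\proofstep{1}{Bounded densities give the same supremum.}
Let $a,b>0$ for $\mu$. Restriction to a large compact subset of $\sF$ loses little mass and does not decrease $a$ or $b$. So assume that $\mu$ has compact support in $\sF$. Then $a>0$ implies $\mu\in(H^1)^*$.

Let $\phi_s$ be a smooth flow on $\Omega$, supported near the support of $\mu$, that translates $\sF$ there. The average of $(\phi_s)_*\mu$ over $|s|<\varepsilon$ has bounded density. We have $E(f\circ\phi_s)\leq(1+C|s|)E(f)$. Also $(\phi_s)_*\mu\to\mu$ in $(H^1)^*$, so the mean of $h\circ\phi_s$ differs from that of $h$ by $o(1)E(h)^{1/2}$. Averaging therefore lowers $a$ and $b$ by at most $o(1)$.

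\proofstep{2}{Maximize under an upper bound.}
This approximation follows Nadirashvili and Sire~\cite{NS}. For large $k$, let $\mu_k$ maximize $\min(a,b)$ among probability densities $0\leq\mu\leq k$. The maxima $\lambda_k$ increase to $\Lambda=\Lambda(\Omega)$. Lemma~\ref{lem:multiplier} gives a map $X_k$ such that $\mu_k$ minimizes $\int|X_k|^2d\mu$ in this class. This minimum is positive. After scaling $X_k$, it follows that
\[
 \mu_k=k\ \text{ where }|X_k|<1,\qquad\mu_k=0\ \text{ where }|X_k|>1 .
\]
Testing the equation with $(1-|X_k|^{-1})^+X_k$ gives $|X_k|\leq1$ on $\Omega$. Thus $E(X_k)\leq\Lambda$, and $|X_k|=1$ on $\sF$ outside a set of length at most $1/k$.

\proofstep{3}{The maps are equicontinuous along $\overline\sF$.}
Fix $x\in\overline\sF$ and a small $\varepsilon>0$. Let $U_r$ be the coordinate half-disk or quarter disk of radius $r$ at $x$. By the Courant--Lebesgue argument there is $\delta>0$, independent of $k$, such that $X_k$ has oscillation at most $\varepsilon$ on the circular side of $U_r$ for a set of $r\in(\delta,\varepsilon)$ of measure at least $\delta$. For large $k$, one of these arcs ends at a point where $|X_k|=1$.

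On this arc, $|X_k-e|\leq2\varepsilon$ for a unit vector $e$. If $x$ is a corner, take $e$ to be the normalized value of $X_k$ at the end of the arc on $\sJ$ or $\sM$. Then $f=\ip{X_k}e$ satisfies the Neumann condition on that side, and $\partial_\nu f=\lambda_k\mu_kf$ on $\sF$.

Lemma~\ref{lem:eigen}(ii), applied to $f^-1_{U_r}$, gives $f\geq0$ on $U_r$. Hence $\partial_\nu f\geq0$ on $\sF\cap U_r$, and the minimum principle gives $f\geq1-2\varepsilon$. Since $|X_k|\leq1$, we obtain $|X_k-e|^2\leq4\varepsilon$ on $U_\delta$.

\proofstep{4}{Pass to the limit.}
Along a subsequence, $\mu_k\to\mu$ weakly, and $X_k\to X$ weakly in $H^1$ and uniformly on $\overline\sF$. The limit is continuous up to $\overline\sF$, has $|X|=1$ there, and satisfies $\partial_\nu X=\Lambda\mu X$ weakly. Near $\overline\sF$, after reflection at the corners, it is a continuous weakly harmonic map with free boundary on the unit sphere. The proof of Lemma~\ref{lem:regularity} at an ordinary boundary point makes it $C^{2,\gamma}$. It is then real analytic by \cite{Morrey}.

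Thus $\Lambda\mu=\ip X{\partial_\nu X}$ is analytic, and it is positive by the Hopf lemma for $|X|^2$. Upper semicontinuity shows that $\mu$ is a maximizer.
\end{proof}

\subsection{Opening a degenerate domain}
In a degenerate disk let $x_1,x_2$ be the ends of $\uM$. In types $D_0,D_2,D_4$, fix also a corner $x_3$ between $\sJ$ and $\sF$.

\begin{lemma}\label{lem:surgery}
Let $\Omega$ be degenerate and let $\mu$ be a smooth positive probability density, with ground state $w$. For large $T$ there are domains $\Omega_T$ of type A, independent of $\mu$, and probability measures $\mu_T$ whose eigenvalues satisfy
\begin{equation}\label{eq:weak-gain}
 a_T\geq(1-Ce^{-cT})a,\qquad b_T\geq(1-Ce^{-cT})b .
\end{equation}
The constants depend only on $\Omega$ and an upper bound for $\mu$. In addition:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $a_T\geq a+c/T$ in types $D_0,D_2,D_4$, and in type $D_1$ if $w(x_1)\neq w(x_2)$;
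\item $b_T\geq b+c/T$ if $\Omega$ is a disk, $b$ is simple, and its eigenfunction has $h(x_1)\ne h(x_2)$.
\end{enumerate}
In \textup{(i)} and \textup{(ii)}, $c$ may depend on $\mu$.
\end{lemma}
\begin{proof}
\proofstep{1}{Construct the annulus.}
Represent a punctured neighborhood of each $x_j$ conformally as an end $\{(s,y):s\geq0,\ 0\leq y\leq1\}$. Cut the ends at $x_1,x_2$ along $s=2T$, and glue them so that $\uM$ closes into a boundary circle. In the end at $x_3$, relabel the part $s>2T$ of $\sJ$ as $\sM$. In all six cases the result has type A. Let $\mu_T$ be the normalized restriction of $\mu$ to the complement of the sets $\{s>T\}$. The mass removed is $O(e^{-cT})$.

\proofstep{2}{Compare the energies.}
Let $f$ be a test function on $\Omega_T$ for either problem. Define $\hat f$ on $\Omega$ by keeping $f$ outside the sets $\{s>T\}$ and using the admissible extension of least energy on them. The denominator for $f$ is at most $1+Ce^{-cT}$ times the denominator for $\hat f$.

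In each end, expand $f$ in the eigenfunctions of $-\partial_y^2$ with the side conditions of that end. A mode of frequency $k>0$, with coefficient one at $s=T$, costs $k$ on the infinite end. It costs at least $k\tanh(k(T-1))$ on $[T,2T-1]$. If there is a constant mode, call its coefficient $m_j(s)$. It costs nothing in $\hat f$, and at least $|m_j(2T-1)-m_j(T)|^2/T$ in $f$.

In (ii), and in (i) for type $D_1$, the energy of the middle block of length two controls $|m_1(2T-1)-m_2(2T-1)|^2$. In these cases put $\delta_T=m_1(T)-m_2(T)$. For (i) in the other types, the block $|s-2T|\leq1$ at $x_3$ carries both the $\sJ$- and the $\sM$-condition. Its energy controls $|m_3(2T-1)|^2$ by the Poincar\'e inequality, and we put $\delta_T=m_3(T)$. In all remaining cases put $\delta_T=0$. We obtain
\begin{equation}\label{eq:neck}
 E(f)\geq(1-Ce^{-cT})E(\hat f)+\frac cT\,\delta_T(\hat f)^2 ,
\end{equation}
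which proves \eqref{eq:weak-gain}.

\proofstep{3}{Use the spectral gap.}
Let $\lambda$ be the simple eigenvalue in (i) or (ii), with normalized eigenfunction $f_0$. Then $\delta_T(f_0)$ has a nonzero limit. At $x_3$ this holds because the Hopf lemma and \eqref{eq:bc} give $\tilde w_1(x_3)>0$.

Normalize the denominator of $\hat f$ to be one, and write $\hat f=tf_0+g$ with $g$ orthogonal to $f_0$. For the $b$-problem, first subtract the mean. We have
\[
 E(\hat f)\geq\lambda+cE(g),\qquad\delta_T(g)^2\leq CT\,E(g).
\]
If $|t|\leq1/2$, then $E(g)\geq c$. Otherwise
\[
 E(g)+\frac{\delta_T(\hat f)^2}T
 \geq\frac cT\bigl(\delta_T(g)^2+\delta_T(\hat f)^2\bigr)
 \geq\frac cT\,\delta_T(f_0)^2 .
\]
In both cases \eqref{eq:neck} gives $E(f)\geq\lambda+c/T$ for large $T$.
\end{proof}

\subsection{Maximizing the conformal structure}
Put
\[
 \Lambda^*=\sup\{\Lambda(\Omega):\Omega\text{ has type A}\}.
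\]
By Proposition~\ref{prop:density} and \eqref{eq:weak-gain}, we also have $\Lambda(\Omega)\leq\Lambda^*$ for every degenerate $\Omega$.

\begin{proposition}\label{prop:compact}
We have $\beta<\Lambda^*<\infty$, and $\Lambda^*$ is attained by a domain that has type A or is degenerate.
\end{proposition}
\begin{proof}
\proofstep{1}{Improve on the flat sector.}
Every disk with word $\sJ\sM\sF$ is equivalent to the sector $\{|z|\leq1,\ 0\leq\arg z\leq\beta\}$. The test function $w=z$ gives $a\leq\beta$ for every probability measure. For normalized arclength, $a=\beta$ and $b=\pi$.

Cut a short horizontal slit in the interior and label it $\sM$. This produces a domain of type A. As the slit shrinks to a point, $\liminf b\geq\pi$, since traces on $\sF$ are compact and a point is removable for $H^1$.

To estimate $a$, relax the condition $w_2=0$ on the slit to equality of the two traces of $w_2$. The proof of Lemma~\ref{lem:eigen}(i) shows that the relaxed problem has a simple lowest eigenvalue, with an eigenfunction in the first quadrant. The function $z$ is an eigenfunction of this problem, and it is not orthogonal to the lowest one. So the minimizers are exactly the multiples of $z$. They violate $w_2=0$ on the slit, and therefore $a>\beta$. This proves $\Lambda^*>\beta$.

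\proofstep{2}{Normalize a maximizing sequence.}
Let $(\Omega_k,\mu_k)$ be a maximizing sequence of type A with positive densities. Write $\Omega_k=\overline\D\setminus\operatorname{int}K_k$, with $K_k$ a closed round disk. By a conformal or anticonformal automorphism of $\D$, arrange that $\sF$ is the upper semicircle and that its two halves have mass $1/2$. Arrange also that on the lower semicircle $\sJ$ runs from $-1$ to a point $z_k$, and $\sM$ runs from $z_k$ to $1$. Pass to a subsequence with $K_k\to K$, $z_k\to z_\infty$, and $\mu_k\to\mu$.

The limit $\mu$ has no atoms. An atom of mass less than one would force $b\to0$, by testing with a logarithmic cutoff. An atom of mass one could only lie at $i$. A real logarithmic cutoff there is admissible and would force $a\to0$. Also $K\neq\overline\D$, since otherwise the energy on $\Omega_k$ of each fixed smooth function would tend to zero.

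\proofstep{3}{Identify the limit domain.}
If $K$ is a point, let $\Omega=\overline\D$. Otherwise let $\Omega$ be the conformal completion of $\D\setminus K$, with $\partial K$ labelled $\sM$. If $K$ is tangent to the unit circle, this is a disk in which the two cusps are distinct boundary points.

Take a test function on $\Omega$. Using logarithmic cutoffs, make it vanish near the corners and cusps, and near $K$ if $K$ is a point. For the $a$-problem, make $w_2$ vanish near $\partial K$ by a further cutoff. Since $\mu$ has no atoms, the Rayleigh quotient changes arbitrarily little. A Lipschitz extension to $\overline\D$, with $w_2=0$ on $K$, is a test function on $\Omega_k$ for large $k$, and its quotients converge. Hence $\min(a,b)\geq\Lambda^*$ at $(\Omega,\mu)$. In particular $\Lambda^*<\infty$.

Neither $\sJ$ nor $\sM$ is empty, since otherwise a nonzero constant would be admissible. By Step~1, $\Omega$ is not the disk $\sJ\sM\sF$. So $K$ is not a point. If $K\subset\D$, the type is A or $D_0$. If $K$ is tangent to the circle, the word of $\Omega$ comes from $\sJ\sM\sF$ or $\sJ\sF$ by inserting a mirror arc at one boundary point and merging adjacent mirror arcs. Apart from $\sJ\sM\sF$, this gives exactly $D_1,\dots,D_5$.
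\end{proof}

\section{Construction of the nonflat \texorpdfstring{$T$}{T}-surface}\label{sec:example}
Fix $\Omega$ from Proposition~\ref{prop:compact} and $\mu$ from Proposition~\ref{prop:density}. In all seven types, $\sJ$ lies in a single component $\Gamma$ of $\partial\Omega\setminus\sF$, which is a closed arc. When $\Omega$ is an annulus, separation statements refer to the disk obtained by filling its inner circle.

\subsection{The extremal map}
\begin{lemma}\label{lem:extremal}
We have $a=b=\Lambda^*$, and both eigenvalues are simple. There are a ground state $w$ and a $b$-eigenfunction $h$ such that $X=(w,h):\Omega\to\C\times\R$ is weakly conformal and $|X|=1$ on $\sF$. If $\sF$ is connected, $h$ changes sign exactly once on it.
\end{lemma}
\begin{proof}
\proofstep{1}{Both eigenvalues occur.}
Apply Lemma~\ref{lem:multiplier} to all interior variations $\dot g$ and all smooth $\dot\mu$ of total mass zero. These preserve the type of $\Omega$ and form a vector space. So $|X|$ is constant on $\sF$, and the stress-energy tensor of $X$ vanishes. After scaling, $|X|=1$ on $\sF$ and $X$ is weakly conformal. For now, $h$ may be vector valued.

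If $w\equiv0$, then $\partial_\nu X=0$ on $\sJ$. Conformality gives $dX=0$ there, so $X$ is constant, which is impossible. If $h\equiv0$, then $w$ is holomorphic or antiholomorphic. Along $\sF$, with its boundary orientation, the derivative of $\arg w$ is $\pm\Lambda^*\mu$ with a fixed sign. Thus $\Lambda^*=|\int_\sF d\arg w|$. Since $\arg w$ equals $0$ at the $\sM$-ends of $\sF$ and $\beta$ at the $\sJ$-ends, this quantity is $0$ or $\beta$ in every type. This contradicts $\Lambda^*>\beta$. Hence $a=b=\Lambda^*$.

\proofstep{2}{The eigenvalue $b$ is simple.}
Let $f$ be any $b$-eigenfunction. Each of its two nodal domains meets $\sF$, since otherwise the restriction of $f$ would have zero energy. Each also meets $\sJ$, by Lemma~\ref{lem:eigen}(ii) and $a=b$. Choose an arc from $\sJ$ to $\sF$ in each domain, and let $x$ be an endpoint of $\Gamma$. One of these disjoint arcs separates the other from $x$. So $f$ does not change sign near $x$. The Hopf lemma and $\partial_\nu f=b\mu f$ give $f(x)\neq0$. Evaluation at $x$ is therefore injective on the eigenspace, and we may take $h$ to be scalar.

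Finally, suppose that $\sF$ is connected. The function $h$ has mean zero, so it changes sign on $\sF$. If it had alternating signs at three successive points, an arc in one nodal domain joining the outer two would separate the other domain from $\sJ$.
\end{proof}

Suppose that $\sF$ is connected. The harmonic conjugate $h^*$ is single valued and locally constant on $\partial\Omega\setminus\sF$, by \eqref{eq:bc}. After adding a constant and choosing its sign,
\begin{equation}\label{eq:unimodal}
 h^*=0\text{ on }\Gamma,\qquad h^*\text{ first increases and then decreases along }\sF.
\end{equation}

\subsection{Exclusion of the degenerate types}
\begin{lemma}\label{lem:separate}
In types $D_3$ and $D_5$ we have $h(x_1)\ne h(x_2)$. In type $D_1$ we have $X(x_1)\neq X(x_2)$.
\end{lemma}
\begin{proof}
In types $D_3$ and $D_5$, \eqref{eq:unimodal} gives $h^*>0$ in the interior. By the Hopf lemma, $h$ is strictly monotone along $\Gamma$, which contains $x_1$ and $x_2$.

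In type $D_1$, suppose $X(x_1)=X(x_2)$. Choose the sign of $h$ so that $h(x_1)\leq0$. The Hopf lemma gives $w_1(x_1)>0$, so for some $t\geq0$ the function $f=h+tw_1$ vanishes at $x_1$ and $x_2$. It is positive at some $y\in\sF$, because $h$ is. Since $w_1=\cos\beta\,\tilde w_1+\sin\beta\,\tilde w_2$ and $\tilde w_2>0$ in the interior, \eqref{eq:bc} gives
\[
 \partial_\nu f=\Lambda^*\mu f\ \text{ on }\sF,\qquad
 \partial_\nu f=0\ \text{ on }\sM,\qquad
 \partial_\nu f\leq0\ \text{ on }\sJ .
\]
By the Hopf lemma, $f$ takes both signs in every neighborhood of $x_1$ and of $x_2$.

For each component $U$ of $\{f>0\}$, Green's formula gives $E(f1_U)\leq b\int_Uf^2d\mu$. Two such components would give a nonzero combination of mean zero satisfying the same inequality. It would be harmonic and vanish on $\{f<0\}$, which is impossible. So $\{f>0\}$ is connected. On the other hand, every component of $\{f<0\}$ meets $\sJ$, by Lemma~\ref{lem:eigen}(ii).

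Number the points so that $x_1$ is an endpoint of the $\sF$-arc containing $y$. Since $\mu$ is analytic, $f$ extends harmonically to a neighborhood of $x_1$, and it has a negative nodal sector there. Thus some arc joins $x_1$ to $\sJ$ with $f<0$ except at $x_1$. This arc separates $y$ from $x_2$. But the connected set $\{f>0\}$ contains $y$ and accumulates at $x_2$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:typeA}
The maximizing domain $\Omega$ has type A.
\end{proposition}
\begin{proof}
Suppose that $\Omega$ is degenerate. By Lemmas~\ref{lem:surgery} and~\ref{lem:separate}, one of the inequalities
\begin{equation}\label{eq:gains}
 a_T\geq\Lambda^*+c/T,\qquad b_T\geq\Lambda^*+c/T
\end{equation}
holds for all large $T$.

First suppose that $|w|^2=1-h^2$ is not constant on $\sF$. If the second inequality holds, choose $\phi\in C_c^\infty(\sF)$ with
\[
 \int\phi\,d\mu=0,\qquad\int\phi|w|^2d\mu<0,
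\]
and put $\mu'=(1+T^{-2}\phi)\mu$. Since $a$ is simple, $a(\Omega,\mu')\geq\Lambda^*+cT^{-2}$. Then \eqref{eq:weak-gain} gives $a(\Omega_T,\mu'_T)>\Lambda^*$. Since $\mu_T'\leq(1+CT^{-2})\mu_T$, also $b(\Omega_T,\mu_T')>\Lambda^*$ for large $T$. This contradicts the definition of $\Lambda^*$. If the first inequality holds, argue in the same way with $h^2$ in place of $|w|^2$.

Now suppose that $|w|$ is constant on $\sF$. Then $h$ is nonzero and locally constant on $\sF$, with mean zero. So the type is $D_1$ or $D_2$, and $h(x_1)=-h(x_2)\neq0$. In type $D_2$ both inequalities \eqref{eq:gains} hold, which is again a contradiction. In type $D_1$, conformality shows that $X$ has speed $\Lambda^*\mu>0$ along $\sF$. Hence $\arg w$ is strictly monotone on each $\sF$-arc. This is impossible on the arc whose two ends lie on mirrors.
\end{proof}

\subsection{Immersion and assembly}
\begin{proof}[Proof of Theorem~\ref{thm:example}]
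\proofstep{1}{There are no branch points away from the vertex.}
Call the corner between $\sJ$ and $\sM$ the vertex. On $\overline\sF$ we have $\partial_\nu X=\Lambda^*\mu X\neq0$. On $\sM$ and $\sJ$, the Hopf lemma gives $\partial_\nu w_2\ne0$ and $\partial_\nu\tilde w_2\neq0$, respectively.

For the interior, extend $h^*$ as a constant over the filled inner circle. For every $t$, each component of $\{h^*>t\}$ or $\{h^*<t\}$ meets the outer circle. Otherwise $h^*$ would have a local extremum along the inner circle, and the Hopf lemma would make $h$ strictly monotone around that circle. By \eqref{eq:unimodal}, both sets are therefore connected. The Jordan curve theorem now excludes an interior critical point of $h^*$. Thus $dX\neq0$, and conformality gives rank two.

\proofstep{2}{Expand at the vertex.}
Take a conformal coordinate $z$ at the vertex with $0\leq\arg z\leq\beta$ and with $\sM$ on the real axis. Put $q=\pi/\beta\in(3,4)$. Separation of variables in \eqref{eq:bc} gives convergent series with real coefficients,
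\[
 w=\sum_{m\geq0}A_mz^{mq+1}+\sum_{m\geq1}B_m\bar z^{\,mq-1},\qquad
 h=\sum_{m\geq0}C_m\Rea z^{mq}.
\]
The leading nonzero term of $w$ takes values in the closed wedge $0\leq\arg w\leq\beta$. The argument of every term other than $A_0z$ varies by more than $\beta$. Hence $A_0>0$. The conformality relation $w_z\overline{w_{\bar z}}+h_z^2=0$ then gives $w_{\bar z}=O(|z|^{2q-2})$, so $B_1=0$. Therefore
\begin{equation}\label{eq:vertex}
 X=(A_0z,C_0)+O(|z|^q),
\end{equation}
with the corresponding bounds on derivatives. Since $q>3$, the series define a $C^3$ immersion near the vertex of the closed sector $|\arg z|\leq\beta$.

\proofstep{3}{Double along the mirror.}
Let $S$ be the double of $\Omega$ along $\sM$, which consists of one arc and one circle. It is orientable, has Euler characteristic $-1$, and has one boundary component. So it has genus one. Its boundary consists of $\sJ$, the reflected arc $\sJ'$, and the doubled arc $\sF$.

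By \eqref{eq:bc}, the reflection $(w,h)\mapsto(\bar w,h)$ extends $X$ to a conformal harmonic map on $S$. It is a $C^3$ minimal immersion, analytic up to the boundary except at the vertex. On the outer arc, $|X|=1$ and the outward unit conormal is $X$. The function $|X|^2$ is subharmonic, nonconstant, and satisfies the Neumann condition on $\sJ\cup\sJ'$. Hence $|X|<1$ off the closed outer arc.

\proofstep{4}{Join six copies.}
Let $e_4$ be a unit vector in $\R^4$ orthogonal to $\R^3$. For $i<j$, define on a copy of $S$
\[
 X_{ij}=p_{ij}(e^{i\beta}w)+h\,e_4 .
\]
This is $X$ followed by a linear isometry. Identify $\sJ'$ with $\sJ$ by the reflection. Since $2\beta=\vartheta$, the two junction arcs trace the curves
\[
 c_i=|w|v_i+he_4,\qquad c_j=|w|v_j+he_4 .
\]
The three faces with index $i$ therefore share the curve $c_i$. By \eqref{eq:bc}, their outward conormals along it are the constant vectors $-e_{ij}$, which sum to zero. By \eqref{eq:vertex}, the tangent sectors at the common vertex $C_0e_4$ are those of $TC$.

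All requirements of Definition~\ref{def:T} hold, and the surface is invariant under the permutations of the $v_i$. The tangent plane of each face at the vertex is orthogonal to $e_4$, while $h$ is not constant. Hence no face is planar.
\end{proof}

\end{document}
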